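\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\st}{st}
\newcommand{\gb}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Quotients of buildings for arithmetic subgroups of $\mathsf{PGL}_n$ over a rational function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
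\maketitle

\section{Introduction}

Fix a finite field $k=\FF_q$, put $F:=k(t)$, and consider a place $p$ of $F$ of degree $d$, given by a monic irreducible polynomial $f$. We write $\cO_{\{p\}}$ for the ring of functions in $F$ that are regular away from $p$, and $\Gamma$ for the image of $\GL_n(\cO_{\{p\}})$ in $\PGL_n(F)$. This group acts on the Bruhat--Tits building $X$ of $\PGL_n(F_p)$.

For $n=2$ the quotient $\Gamma\backslash X$ was found by Serre \cite[Chapter~II, Section~2.4]{Ser} for $d\le 4$, and by K\"ohl, M\"uhlherr and Struyve \cite{KMS} for all $d$. In their answer the number of edges between two given vertices is an explicit polynomial in $q$, and $p$ enters only through its degree. For $d=1$ and all $n$ the quotient is a sector, by a theorem of Soul\'e \cite{Sou}.

In this paper we extend the theorem of \cite{KMS} to all $n$, and we show that the extension cannot be carried further. For all $n$, $d$ and $q$ we give a closed formula for the number of edges between any two vertices of $\Gamma\backslash X$ whose colours in $\Z/n$ differ by one. For $n\le 3$ this determines the whole $1$-skeleton. One would like to have such a formula, in terms of $q$ and $d$, for simplices of every kind. We prove that it exists for no other kind of simplex of positive dimension. Already the number of chambers with given vertices for $n=3$, and the number of edges with given ends for $n=4$, can differ for two places of degree $12$. The same mechanism disproves the main conjecture of Letellier \cite{Let} on parabolic bundles. The statements are in Section~\ref{examples}.

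We use Serre's description of the vertices by vector bundles on the projective line (Section~\ref{basics}). The edges in our formula then become filtrations of the residue field of $p$, which we count through their presentation matrices (Section~\ref{edges}). The other simplices lead to the equation $f=P_1P_2+R_1R_2R_3$ in binary forms, and a count modulo $3$ shows that its number of solutions depends on $f$ (Sections~\ref{others} and~\ref{parabolic}).

The cusps of $\Gamma\backslash X$ in higher rank are described in \cite{BL} and \cite{ABS}. The introduction of \cite{ABS} also reports computations by Christ of the $1$-skeleton for $n=3$, mainly for $d\in\{2,3\}$. Hecke operators count the neighbours of a vertex in $X$ rather than their orbits; for these see \cite{Alv}, \cite{AM} and \cite{BK}. In particular, the criterion for adjacency in our Main Theorem is due to Alvarenga and Mo\c{c}o \cite[Theorem~C]{AM}. What is new there is the number of edges. Special cases of Lemma~\ref{ladders} occur in the enumeration of subspace profiles and of points on Hessenberg varieties, see \cite{CT}, \cite{Ram} and \cite{ANR}. Counting bundles with a nilpotent endomorphism by means of its kernel is an idea of Schiffmann \cite{Sch}.

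We do not determine all pairs $(q,d)$ for which the dependence on $p$ occurs. There is none for $d\le3$, where $\PGL_2(k)$ is transitive on the places of degree $d$.

\section{The Main Result and examples}\label{examples}

A \emph{type} is a non-decreasing sequence $a=(a_1,\dots,a_n)$ of integers, and $|a|$ is its sum. The vertices of $\Gamma\backslash X$ carry canonical labels $X_a$, where $a$ is a type with $d\mid |a|$, taken modulo $(d,\dots,d)$; see Proposition~\ref{dictionary}. The \emph{colour} of $X_a$ is $|a|/d\in\Z/n$.

The vertices of a simplex have distinct colours. We may therefore list them as $X_{a^0},\dots,X_{a^\ell}$ with
$$|a^0|<\dots<|a^\ell|<|a^{\ell+1}|,\qquad\text{where } a^{\ell+1}:=a^0+(d,\dots,d).$$
The \emph{shape} of the simplex is the composition $(r_0,\dots,r_\ell)$ of $n$ given by $r_i=(|a^{i+1}|-|a^i|)/d$. Choosing another first vertex rotates it. We denote by $N_p(a^0,\dots,a^\ell)$ the number of simplices of $\Gamma\backslash X$ with these vertices.

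Square brackets denote Gaussian binomial coefficients. We let
$$\psi_e(q):=\sum_{c\mid e}\mu(e/c)(q^c-1),$$
the number of non-zero elements of degree $e$ over $k$ in an algebraic closure.

\noindent{\bf Main Theorem.}
{\em
\begin{enumerate}
\item Let $n\ge2$, $d$ and $q$ be arbitrary, and let $X_a$ and $X_b$ be vertices with $|b|=|a|+d$. For $j\in\Z$ put
$$A_j:=\#\{i\mid a_i=j\},\qquad \rho_j:=\#\{i\mid a_i\le j\}-\#\{i\mid b_i\le j\}.$$
Then $X_a$ and $X_b$ are adjacent if and only if $\rho_j$ is positive on some interval $j_0\le j\le j_1$ and zero elsewhere. In that case the number of edges between them is
\begin{equation}\label{formula}
N_p(a,b)=\frac{1}{q^{\rho_{j_0}}-1}\sum_{e}\psi_e(q)\prod_{j=j_0+1}^{j_1}\ \sum_{\substack{s\ge1\\ es\ge \rho_j-A_j}} q^{es(s-1)}\gb{\rho_{j-1}/e}{s}{q^e}\gb{\rho_j/e-1}{s-1}{q^e},
\end{equation}
where $e$ runs through the positive common divisors of all the $\rho_j$.

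\item Let $h>1$ be a power of $3$, let $d=4h$ and let $q\equiv1\pmod h$. There are two places $p$, $p'$ of degree $d$ with the following property. For every $n$ and every shape other than $(n)$, $(1,n-1)$ and $(n-1,1)$, there are vertices $X_{a^0},\dots,X_{a^\ell}$ of that shape such that
$$N_p(a^0,\dots,a^\ell)\ne N_{p'}(a^0,\dots,a^\ell).$$
With $m=d/6$, one can take the types $(-m,0,m)$, $(m,2m,3m)$, $(3m,4m,5m)$ for the shape $(1,1,1)$, and the types $(-m,0,0,m)$, $(2m,3m,3m,4m)$ for the shape $(2,2)$.
\end{enumerate}
}

Thus the numbers of simplices of a given shape are functions of $q$, $d$ and the vertices if and only if these simplices are vertices or the edges counted by~\eqref{formula}.

The dependence on $p$ persists when only one bundle is prescribed. Let $\mathcal A_p(E,\mathbf r)$ be the number of isomorphism classes of geometrically indecomposable quasi-parabolic structures on a bundle $E$ over $\mathbb P^1_k$ that consist of a flag of shape $\mathbf r$ at $p$. Letellier's conjecture \cite[Conjecture~1.1.1]{Let}, which refines an expectation of Deligne \cite[Remark~1.1.2]{Let}, implies that this number depends on $p$ only through its degree.

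\begin{theorem}\label{letellier}
Let $p$, $p'$ and $m$ be as in part 2 of the Main Theorem. Then $\mathcal A_p(E,\mathbf r)\neq\mathcal A_{p'}(E,\mathbf r)$ for some shape $\mathbf r$ and some direct summand $E$ of
$$\cO(2m)\oplus\cO\oplus\cO(-m)^2\oplus\cO(-2m)\oplus\cO(-4m).$$
In particular, \cite[Conjecture~1.1.1]{Let} is false.
\end{theorem}

\paragraph{$n=2$.}
If all non-zero $\rho_j$ equal $1$, there is one edge. Otherwise the positive $\rho_j$ form a block of $l$ twos, possibly with a block of ones on either side. Formula~\eqref{formula} gives $q^{2l-1}+q^{2l-2}$ edges if there are ones on both sides, and $q^{2l-2}$ edges if there are ones on one side only. If there are no ones, it gives
$$\frac{(q-1)q^{d-2}+(q^2-q)}{q^2-1}=\frac{q(q^{d-3}+1)}{q+1}.$$
These are the numbers of \cite{KMS}.

\paragraph{$n=3$.}
The table lists the number of edges between $X_{(0,0,0)}$ and $X_b$ for $|b|=d$ and $b_1\geq1$. For $b_1=0$ the numbers are those of the case $n=2$.
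$$
\begin{array}{c|llll}
d=3&(1,1,1):1\\
d=4&(1,1,2):1\\
d=5&(1,1,3):1&(1,2,2):q^2\\
d=6&(1,1,4):1&(1,2,3):q^3+q^2&(2,2,2):q^4-q^3+q\\
d=7&(1,1,5):1&(1,2,4):q^3+q^2&(1,3,3):q^4&(2,2,3):q^6
\end{array}
$$

\paragraph{$q=7$, $d=12$.}
In part 2 and in Theorem~\ref{letellier} one can take the places given by
$$t^{12}+5t^6+4t^3+3\qquad\text{and}\qquad t^{12}+3t^9+3t^6+2.$$

\section{Basics and Preliminaries}\label{basics}

\paragraph{Bundles and graded modules.}
Let $S:=k[x,y]$ with $t=y/x$, and let $S_j$ be the space of forms of degree $j$. We view $f$ as an element of $S_d$ and put $K:=k[t]/(f)$. For fixed $q$ and $d$, a quantity is called \emph{uniform} if it is the same for all places of degree $d$.

Every vector bundle on $\mathbb P^1_k$ is isomorphic to $\cE_a:=\bigoplus_i\cO(-a_i)$ for a unique type $a$, which we call its type. The summands with $a_i$ below a given bound span a canonical subbundle. An extension of $\cO(-j')$ by $\cO(-j)$ splits if $j\le j'$. The functor $E\mapsto\bigoplus_jH^0(E(j))$ is an equivalence between bundles and finitely generated graded free $S$-modules, and it turns the subsheaf $E(-p)$ into the submodule of multiples of $f$. The \emph{colength} of a subsheaf of full rank is the difference of the degrees.

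\paragraph{Simplices and chains.}
A \emph{chain} is a sequence of bundles $E_0\supseteq E_1\supseteq\dots\supseteq E_\ell\supseteq E_0(-p)$. The following dictionary is standard; for $n=2$ see \cite[Chapter~II, Section~2.1]{Ser}.

\begin{prop}\label{dictionary}
The vertices of $\Gamma\backslash X$ correspond to the types $a$ with $d\mid|a|$, modulo $(d,\dots,d)$. The number $N_p(a^0,\dots,a^\ell)$ is the number of isomorphism classes of chains in which each $E_i$ has type $a^i$.
\end{prop}

\begin{proof}
A lattice $L\subset F_p^n$ and the module $\cO_{\{p\}}^n$ glue to a bundle $E_L$. The isomorphisms $E_L\to E_{L'}$ are the elements of $\GL_n(\cO_{\{p\}})$ that map $L$ to $L'$. A bundle is isomorphic to some $E_L$ if and only if it is trivial away from $p$. Since $\mathrm{Pic}(\cO_{\{p\}})=\Z/d$, this means that $d$ divides its degree. Multiplying $L$ by a uniformizer replaces $E_L$ by $E_L(-p)$. This proves the first claim.

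A simplex of $X$ with the given vertices in the quotient has a unique representative $L_0\supset\dots\supset L_\ell\supset \mathfrak p L_0$ with $E_{L_0}$ of type $a^0$, where $\mathfrak p$ is the maximal ideal at $p$. Comparing degrees shows that $E_{L_i}$ has type $a^i$. The second claim follows.
\end{proof}

We use this description to define $N_p$ for arbitrary types. Thus we drop the condition $d\mid|a^0|$, and we allow zero parts in a shape. Adding the same integer to all entries of all the types does not change $N_p$.

\begin{lemma}\label{raise}
Let $0\le i\le \ell$, and let $c$ be larger than all entries of $a^0,\dots,a^\ell$. Append $c$ to $a^0,\dots,a^i$ and append $c+d$ to $a^{i+1},\dots,a^\ell$. This increases $r_i$ by one and leaves $N_p$ unchanged.
\end{lemma}

\begin{proof}
In a chain with the new types, let $E_j^-$ be the canonical subbundle of $E_j$ of type $a^j$. We have $E_j^-\subseteq E_0^-$ by the choice of $c$. Hence $E_j^-=E_j\cap E_0^-$, and the $E_j^-$ form a chain. Choose a complement $\cL\cong\cO(-c)$ to $E_i^-$ in $E_i$. Then $E_j$ contains $E_j^-\oplus\cL$ for $j\le i$, and it contains $E_j^-\oplus\cL(-p)$ for $j>i$. These inclusions are equalities for degree reasons. So the isomorphism class of the chain determines, and is determined by, that of $(E_j^-)$.
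\end{proof}

\paragraph{Neighbours of a vertex.}
The next lemma can be read off from the Hall algebra of the projective line \cite{BK}. We give a direct proof. It shows that whether two vertices of $\Gamma\backslash X$ are adjacent never depends on the choice of $p$.

\begin{lemma}\label{hecke}
For all types $a$ and $b$, the number of sheaves $E_1$ of type $b$ with $\cE_a(-p)\subseteq E_1\subseteq\cE_a$ is uniform. Equivalently, the sum of $1/|\Aut P|$ over the isomorphism classes of chains $P$ of types $a,b$ is uniform.
\end{lemma}

\begin{proof}
For $c\in\Z^n$ let $\fl_c(E)$ be the number of full flags of subbundles of $E$ with successive quotients $\cO(-c_1),\dots,\cO(-c_n)$. Intersection with $E_1$ is a bijection from the flags of $\cE_a$ to those of $E_1$. It adds $d$ to the $c_i$ with $i$ in a certain set $I$, and $I$ records the Schubert cell $C_I$ of the subspace $E_1/\cE_a(-p)$ with respect to the induced flag in the fibre at $p$. Summing over all $E_1$ of colength $rd$ gives
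$$\sum_{E_1}\fl_c(E_1)=\sum_{|I|=r}|C_I(K)|\,\fl_{c-d\cdot 1_I}(\cE_a),$$
which is uniform.

If $\fl_c(\cE_b)\ne0$, then $b_1+\dots+b_i\le c_1+\dots+c_i$ for all $i$. Moreover $\fl_b(\cE_b)>0$. So the matrix $(\fl_c(\cE_b))$, indexed by the types with entries in $[a_1,a_n+d]$ and sum $|a|+rd$, is triangular and invertible. All types of sheaves $E_1$ occur among these, and the claim follows.
\end{proof}

\paragraph{Nowhere vanishing sections.}
The following lemma takes the place of the count of coprime polynomials in \cite{KMS}.

\begin{lemma}\label{coprime}
Let $\mathcal Q$ be a direct sum of $\tau$ line bundles of positive degree. The proportion of sections of $\mathcal Q$ that vanish nowhere is $(1-q^{-\tau})(1-q^{1-\tau})$.
\end{lemma}

\begin{proof}
We apply M\"obius inversion over the zero divisor $D$ of a non-zero section, using $\sum_D\mu(D)z^{\deg D}=(1-z)(1-qz)$. This gives $(h_0-1)-(q+1)(h_1-1)+q(h_2-1)$ nowhere vanishing sections, where $h_i=|H^0(\mathcal Q(-i))|$. By positivity, $h_i=h_0q^{-i\tau}$ for $i\le2$.
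\end{proof}

\section{Edges of shape $(1,n-1)$ in $\Gamma\backslash X$}\label{edges}

In this section $a$ and $b$ are arbitrary types with $|b|=|a|+d$.

\paragraph{From edges to ladders.}
A \emph{ladder} is a sequence $W=(W_j)_{j\in\Z}$ of $k$-subspaces of $K$ with $W_{j-1}+tW_{j-1}\subseteq W_j$, such that $W_j=0$ for small $j$ and $W_j=K$ for large $j$. We put
$$\rho_j(W):=\dim W_j/W_{j-1},\qquad s_j(W):=\dim\,(W_{j-1}+tW_{j-1})/W_{j-1}.$$
Let $j_0$ be the first index with $W_j\ne0$, and $j_1$ the first with $W_j=K$. The only $t$-invariant subspaces of $K$ are $0$ and $K$, and $tW_{j-2}\subseteq W_{j-1}$. Hence the invariants $\rho_j=\rho_j(W)$ and $s_j=s_j(W)$ satisfy
\begin{equation}\label{admissible}
\begin{gathered}
\rho_j>0\ \text{ for } j_0\le j\le j_1,\qquad \textstyle\sum_j\rho_j=d,\\
1\le s_j\le\min(\rho_{j-1},\rho_j)\ \text{ for } j_0<j\le j_1,
\end{gathered}
\end{equation}
and all other $\rho_j$ and $s_j$ vanish.

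We identify $W$ with the graded $S$-submodule $\bigoplus_jW_jx^j$ of $K[x,x^{-1}]$. Every finitely generated graded torsion-free $S/(f)$-module of rank one is isomorphic to a ladder, as one sees by inverting $x$. The isomorphisms between ladders are the multiplications by elements of $K^*$. A ladder has depth one, hence projective dimension one over $S$. Its minimal presentation has $\rho_j-s_j$ generators of degree $j$. By comparing Hilbert series, it has $\rho_{j-1}-s_j$ relations of degree $j$.

\begin{prop}\label{orbits}
Let $\rho_j$ and $A_j$ be as in the Main Theorem. Then $N_p(a,b)$ is the number of $K^*$-orbits on the set of ladders with $\rho_j(W)=\rho_j$ and $s_j(W)\ge\rho_j-A_j$ for all $j$.
\end{prop}

\begin{proof}
A chain of types $a,b$ gives graded free modules $M_0\supseteq M_1\supseteq fM_0$. The quotient $W=M_0/M_1$ has projective dimension one, so it is a torsion-free $S/(f)$-module. Its Hilbert function has first differences $\rho_j$, so it has rank one. It needs at most $A_j$ generators of degree $j$.

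Conversely, a ladder with these properties is a quotient of $M_0=\bigoplus_iS(-a_i)$. The kernel is free, and its Hilbert series shows that it has type $b$. Any two surjections $M_0\to W$ differ by an automorphism of $M_0$, since each is the direct sum of a minimal cover and a zero map. So $W$ determines the chain up to isomorphism.
\end{proof}

\paragraph{The number of ladders.}

\begin{lemma}\label{ladders}
For invariants satisfying \eqref{admissible}, the number of ladders is
$$\frac{q^d-1}{q^{\rho_{j_0}}-1}\prod_{j=j_0+1}^{j_1}q^{s_j(s_j-1)}\gb{\rho_{j-1}}{s_j}{q}\gb{\rho_j-1}{s_j-1}{q}.$$
\end{lemma}

\begin{proof}
Put $\alpha_j=\rho_j-s_j$ and $\beta_j=\rho_{j-1}-s_j$. The modules $M_0=\bigoplus_jS(-j)^{\alpha_j}$ and $M_1=\bigoplus_jS(-j)^{\beta_j}$ have the same rank $\nu$. List the degrees of their generators as $u_1\le\dots\le u_\nu$ and $v_1\le\dots\le v_\nu$. Then $u_1=j_0<v_1$ and $\sum v_i-\sum u_i=d$.

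Let $\mathcal H$ be the space of maps $M_1\to M_0$ whose matrices have no non-zero constant entry, and let $\mathcal H_f$ consist of those with determinant in $k^*f$. The elements of $\mathcal H_f$ are exactly the minimal presentations of the modules we are counting. The orbits of $\Aut M_0\times\Aut M_1$ on $\mathcal H_f$ are the isomorphism classes of these modules. The stabilizer of a presentation $\Phi$ of $W$ maps onto $\Aut W$. By minimality, its kernel is $\{(1+\Phi\eta,1+\eta\Phi)\mid\eta\in\Hom(M_0,M_1)\}$. Each isomorphism class contains $(q^d-1)/|\Aut W|$ ladders. The number of ladders is therefore
\begin{equation}\label{mass}
(q^d-1)\,\frac{|\mathcal H_f|\,|\Hom(M_0,M_1)|}{|\Aut M_0|\,|\Aut M_1|}.
\end{equation}

We count $\mathcal H_f$ row by row. The $i$-th row of an element of $\mathcal H$ is an arbitrary map
$$\cO(u_i)\to\mathcal B_i:=\bigoplus_{l:\,v_l>u_i}\cO(v_l).$$
Here $\mathcal B_i$ is a direct summand of $\mathcal B_{i-1}$. Put $\tau_i:=\operatorname{rk}\mathcal B_i-(\nu-i)$. As $i$ runs through the rows with $u_i=j$, the number $\tau_i$ runs through $s_j+1,\dots,\rho_j$. In particular $\tau_1=1$, and $\tau_i\ge2$ for $i\ge2$.

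The maximal minors of the rows $2,\dots,\nu$ have degrees $d-(v_l-u_1)<d$. If the determinant lies in $k^*f$, their greatest common divisor divides $f$ and is therefore trivial. So these rows are independent at every point of $\mathbb P^1$.

Suppose that the rows $i+1,\dots,\nu$ have been chosen and are everywhere independent. They span a subbundle $\mathcal N\cong\bigoplus_{l>i}\cO(u_l)$ of $\mathcal B_i$. The bundle $\mathcal Q=(\mathcal B_i/\mathcal N)(-u_i)$ has rank $\tau_i$. Its summands have positive degree, because it is a quotient of $\mathcal B_i(-u_i)$. Since $H^1(\mathcal N(-u_i))=0$, the image of the $i$-th row is equidistributed in $H^0(\mathcal Q)$.

For $i\geq2$, Lemma~\ref{coprime} gives the proportion of rows that preserve independence. For $i=1$ we have $\mathcal Q\cong\cO(d)$, and the image of the row is the determinant. It lies in $k^*f$ with proportion $(q-1)q^{-d-1}$. Writing $\phi_r:=\prod_{i=1}^r(1-q^{-i})$, we obtain
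$$\frac{|\mathcal H_f|}{|\mathcal H|}=q^{-d}\,\phi_{\rho_{j_0}}\phi_{\rho_{j_0}-1}\prod_{j=j_0+1}^{j_1}\frac{\phi_{\rho_j}\phi_{\rho_j-1}}{\phi_{s_j}\phi_{s_j-1}}.$$

We also have $|\Aut M_0|=|\End M_0|\prod\phi_{\alpha_j}$ and $|\Aut M_1|=|\End M_1|\prod\phi_{\beta_j}$, as well as $\dim\mathcal H=\dim\Hom(M_1,M_0)-\sum\alpha_j\beta_j$. The difference $\dim(M_0)_j-\dim(M_1)_j$ equals $\sum_{i\le j}\rho_i$. Summation by parts therefore gives
\begin{align*}
&\dim\Hom(M_1,M_0)+\dim\Hom(M_0,M_1)-\dim\End M_0-\dim\End M_1\\
&\qquad=\sum_j(\beta_j-\alpha_j)\sum_{i\le j}\rho_i=\sum_j\rho_{j-1}\rho_j .
\end{align*}
Using $\alpha_{j_0}=\rho_{j_0}$, $\beta_{j_1+1}=\rho_{j_1}$ and $d=\sum\rho_j$, we find that \eqref{mass} equals
$$(q^d-1)\,q^{-\rho_{j_0}}\frac{\phi_{\rho_{j_0}-1}}{\phi_{\rho_{j_0}}}\prod_{j=j_0+1}^{j_1}q^{\rho_{j-1}\rho_j-\alpha_j\beta_j-\rho_j}\,\frac{\phi_{\rho_{j-1}}}{\phi_{s_j}\phi_{\beta_j}}\,\frac{\phi_{\rho_j-1}}{\phi_{s_j-1}\phi_{\alpha_j}}.$$
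The exponent in the $j$-th factor is $s_j(s_j-1)+s_j\beta_j+(s_j-1)\alpha_j$. Since $\gb{r}{s}{q}=q^{s(r-s)}\phi_r/(\phi_s\phi_{r-s})$, the lemma follows.
\end{proof}

\paragraph{Conclusion.}
By Proposition~\ref{orbits} and \eqref{admissible}, there is no edge unless $\rho$ is positive on an interval and zero elsewhere. Assume that it is, and apply Burnside's lemma to $K^*$.

For $e\mid d$, each of the $\psi_e(q)$ elements of degree $e$ fixes exactly the ladders that consist of $\FF_{q^e}$-subspaces. These are the ladders of $K=\FF_{q^e}[t]/(f_e)$ over the ground field $\FF_{q^e}$, where $f_e$ is the minimal polynomial of $t$ over that field. Their invariants over $\FF_{q^e}$ are $\rho_j/e$ and $s_j/e$. We count them by Lemma~\ref{ladders}, sum over all $s_j\ge\rho_j-A_j$, and divide by $q^d-1$. The result is \eqref{formula}.

The term with $e=1$ is positive, because $\rho_j-A_j\le\min(\rho_{j-1},\rho_j)$. This proves part 1 of the Main Theorem, and it does so without the assumption $d\mid|a|$.

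\section{The other simplices of $\Gamma\backslash X$}\label{others}

From now on $d=6m$ with $m\ge1$.

\paragraph{A trinomial equation.}
Consider the equation
\begin{equation}\label{trinomial}
f=P_1P_2+R_1R_2R_3,\qquad P_i\in S_{3m},\quad R_i\in S_{2m}.
\end{equation}
As $f$ is irreducible, the two products in any solution are non-zero and coprime. Let $\mathcal Z(f)$ be the set of tuples $([P_1],[P_2],[R_1],[R_2],[R_3])$ of classes modulo $k^*$ that come from solutions, and put $Z(f):=|\mathcal Z(f)|$. The number of solutions is $(q-1)^3Z(f)$.

\begin{prop}\label{mod3}
Let $h>1$ be a power of $3$, let $d=4h$ and let $q\equiv1\pmod h$. There are irreducible polynomials $f$, $f'$ of degree $d$ with $Z(f)\not\equiv Z(f')\pmod3$.
\end{prop}

\begin{proof}
Let $\beta\in\FF_{q^4}$ be a non-cube of degree $4$ over $k$, with minimal polynomial
$$g=\tau^4+g_3\tau^3+g_2\tau^2+g_1\tau+g_0.$$
The polynomial $t^h-\beta$ is irreducible over $\FF_{q^4}$ by \cite[Chapter~VI, Theorem~9.1]{Lang}, so $f=g(t^h)$ is irreducible over $k$. As a form, $f$ is a quartic in $U=x^h$ and $V=y^h$.

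The $h$-th roots of unity act on $\mathcal Z(f)$ by $y\mapsto\zeta y$. This action commutes with the cyclic permutation of the $R_i$. Together they give an action of a $3$-group, so $Z(f)$ is congruent modulo $3$ to the number of fixed points.

At a fixed point all $[R_i]$ equal one class $[R]$, and $P_1$, $P_2$, $R$ are eigenvectors for the roots of unity. The invariant form $f$ is a combination, with non-zero coefficients, of the independent eigenvectors $P_1P_2$ and $R^3$. Hence $R^3$ is invariant. As $\deg R=4h/3$, up to a scalar $R$ is one of
$$x^{h/3}L,\qquad y^{h/3}L,\qquad (xy)^{2h/3},$$
where $L$ is a linear form in $U,V$. An eigenvector of degree $2h$ is either divisible by $xy$ or a quadratic form in $U,V$. The $P_i$ are coprime to $R$, so they are of the second kind.

The fixed points therefore correspond to the following pairs $([P],[C])$. The form $C$ is $UL^3$, $VL^3$ or $U^2V^2$; the form $P=P_1$ is quadratic in $U,V$ and coprime to $C$; and $f$ is congruent modulo $P$ to a scalar multiple of $C$.

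Let $C=UL^3$. We view $P$ as a monic quadratic polynomial in $\tau=V/U$. The classes $[L]$ coprime to $P$ form the group $(k[\tau]/(P))^*/k^*$, and we have to count the cube roots of $g$ in it. If $P$ has two distinct roots in $k$, the group is cyclic of order $q-1$, and there are $0$ or $3$ cube roots. For the other $q(q+1)/2$ polynomials $P$ the group has order $q$ or $q+1$, and there is exactly one. The case $C=VL^3$ is symmetric. Together the two cases contribute $q(q+1)\equiv2\pmod 3$.

Let $C=U^2V^2$. Then $P=\tau^2-\sigma\tau+\pi$ with $\pi\ne0$, and $g/\tau^2$ has to be constant modulo $P$. The coefficients of $\tau$ in $\tau^2$, $\tau^{-1}$ and $\tau^{-2}$ modulo $P$ are $\sigma$, $-1/\pi$ and $-\sigma/\pi^2$. So the condition is
$$\sigma(\pi^2-g_0)=\pi(g_1-g_3\pi).$$
For given $\pi$ there is one $\sigma$ if $\pi^2\neq g_0$. If $\pi^2=g_0$, there are $q$ values of $\sigma$ when $g_3\pi=g_1$, and none otherwise. Since $q\equiv1\pmod3$, we conclude that
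\begin{equation}\label{kappa}
Z(f)\equiv2-\kappa\pmod3,\qquad \kappa:=\#\{\pi\in k\mid\pi^2=g_0,\ g_3\pi\ne g_1\}.
\end{equation}

For $\pi\in k$, the two equations $\pi^2=g_0$ and $g_3\pi=g_1$ say that $g/\tau^2$ is a quadratic polynomial in $\tau+\pi/\tau$. This happens if and only if $\pi$ is the norm $\beta^{q^2+1}$ of $\beta$ to $\FF_{q^2}$. Thus $\kappa$ counts the square roots in $k$ of the norm $g_0$ of $\beta$ that differ from $\beta^{q^2+1}$.

Let $\omega$ generate $\FF_{q^4}^*$. Both $\omega$ and $\omega^{q+1}$ are non-cubes of degree $4$. For $\beta=\omega$, the norm $g_0$ generates $k^*$ and $\beta^{q^2+1}\notin k$. So $\kappa=0$ for odd $q$ and $\kappa=1$ for even $q$. For $\beta=\omega^{q+1}$, the element $\beta^{q^2+1}$ lies in $k$ and is a square root of $g_0$. So $\kappa=1$ for odd $q$ and $\kappa=0$ for even $q$.
\end{proof}

The example with $q=7$ in Section~\ref{examples} comes from the irreducible quartics $\tau^4+5\tau^2+4\tau+3$ and $\tau^4+3\tau^3+3\tau^2+2$. Their constant terms are not cubes, and \eqref{kappa} applies with $\kappa=0$ and $\kappa=2$.

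\paragraph{Chambers for $n=3$.}

\begin{prop}\label{chambers}
Let $a^i=(2mi,\,2mi+m,\,2mi+2m)$ for $i=0,1,2$. Then $N_p(a^0,a^1,a^2)$ is congruent modulo $3$ to $Z(f)$ plus a uniform number.
\end{prop}

\begin{proof}
We pass to graded modules $M_0\supset M_1\supset M_2$ and extend the sequence by $M_{i+3}=fM_i$. Each inclusion $M_{i+1}\subset M_i$ has determinant in $k^*f$. Let $v_i$ be a generator of $M_i$ of degree $2mi$, chosen so that $v_{i+3}=fv_i$. It is unique up to a scalar. Let $G_i$ be the canonical summand of rank two, with generators in degrees $2mi$ and $2mi+m$. We have
\begin{equation}\label{irreducible}
v_{i+1}\notin Sv_i\qquad\text{and}\qquad G_{i+1}\not\subseteq G_i,
\end{equation}
since otherwise the inclusion would be block triangular and $f$ would have a factor of degree $2m$.

Call $i\in\Z/3$ \emph{degenerate} if $v_{i+1}\in G_i$. Replacing $M_i$ by the shifted module $M_{i+1}(2m)$ defines an action of $\Z/3$ on the isomorphism classes of chains, and this action rotates the set of degenerate indices. So the number of classes with one or two degenerate indices is divisible by $3$. Two cases remain.

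\emph{Case 1: all indices are degenerate.}
By \eqref{irreducible}, the vectors $v_i$ and $v_{i+1}$ span $G_i$ generically, and $v_0,v_1,v_2$ are independent. They span a subsheaf $\mathcal D=\cO\oplus\cO(-2m)\oplus\cO(-4m)$ of $E_0$ of colength $3m<d$. Hence $E_0=\mathcal D$ near $p$. It follows that, near $p$, the sheaf $E_1$ is spanned by $fv_0,v_1,v_2$ and $E_2$ is spanned by $fv_0,fv_1,v_2$. Away from $p$ both equal $E_0$. So the chain is determined by the bundle $E_0\supset\mathcal D$. This bundle has three properties:
\begin{itemize}
\item $\mathcal D$ has colength $3m$ in $E_0$;
\item each of the three summands of $\mathcal D$ is saturated in $E_0$;
\item each sum of two of them has colength $m$ in its saturation.
\end{itemize}
Conversely, given any $E_0\supset\mathcal D$ with these properties, define $E_1$ and $E_2$ as above. The flag spanned by $v_i$ and $v_{i+1}$ filters $E_i$ with successive quotients $\cO(-2mi)$, $\cO(-2mi-m)$ and $\cO(-2mi-2m)$. This filtration splits. So $E_i$ has type $a^i$, and all indices are degenerate.

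The isomorphism classes in this case are thus the orbits of the diagonal group $(k^*)^3$ on a set that does not involve $p$. Their number is uniform.

\emph{Case 2: no index is degenerate.}
Now $M_i=G_i\oplus Sv_{i+1}$. Hence there is a generator $w_{i+1}$ of $G_{i+1}$, complementary to $v_{i+1}$, that lies in $G_i$, and it is unique up to a scalar. We arrange that $w_{i+3}=fw_i$. Then $v_i,w_i,v_{i+1}$ is a basis of $M_i$, and we can write
$$w_{i+1}=T_iv_i+R_iw_i,\qquad v_2=Cv_0+P_2w_0+Hv_1,$$
with $T_i,P_2\in S_{3m}$ and $R_i\in S_{2m}$. The indices of $T_i$ and $R_i$ are read modulo $3$. Expanding $fw_0=w_3=T_2v_2+R_2w_2$ in the basis $v_0,w_0,v_1$ gives
$$f=T_2P_2+R_0R_1R_2,\qquad T_2C=-T_0R_1R_2,\qquad T_2H=-T_1R_2.$$
So $T_2$ is non-zero and coprime to the $R_i$, and it divides $T_0$ and $T_1$. By cyclic symmetry these are non-zero as well. After rescaling the $v_i$, all $T_i$ equal one form $P_1$. We obtain a solution of \eqref{trinomial}, and
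\begin{equation}\label{rebuild}
v_i=(w_{i+1}-R_iw_i)/P_1\qquad\text{for all } i.
\end{equation}

Conversely, take a solution of \eqref{trinomial} and independent vectors $w_0,w_1,w_2$ of degrees $m,3m,5m$. Put $w_{i+3}=fw_i$, define $v_i$ by \eqref{rebuild}, and let $M_i$ be the free module on $v_i,w_i,v_{i+1}$. The identities
$$w_{i+1}=P_1v_i+R_iw_i,\qquad v_{i+2}=-R_{i+1}R_{i+2}v_i+P_2w_i-R_{i+2}v_{i+1}$$
show that $M_{i+1}\subset M_i$. This gives a chain without degenerate indices, and the two constructions are inverse to each other.

The remaining freedom in the scalars for $v_i$ and $w_i$ rescales the five forms in all ways that preserve the two products in \eqref{trinomial}. Hence there are exactly $Z(f)$ classes in this case.
\end{proof}

\paragraph{Endomorphisms of square zero.}
The next two lemmas are needed both for the edges of shape $(2,2)$ and for Theorem~\ref{letellier}.

\begin{lemma}\label{kernel}
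Let $E$ have type $(0,m,m,2m)$, and let $\theta\in\End E$ have generic rank two and square zero. There is an integer $e$ with $m\le e\le2m$ such that $E':=\ker\theta$ has type $(0,e)$ and $E'':=E/E'$ has type $(2m-e,2m)$. The induced map $Q\colon E''\to E'$ is injective, and its image has colength $4m-2e$.
\end{lemma}

\begin{proof}
The kernel $E'$ is the saturation of the image of $\theta$. Being nilpotent, $\theta$ vanishes on the subbundle $\cO$ and has its image in $G=\cO\oplus\cO(-m)^2$. Thus $\cO\subset E'\subset G$. So $E'/\cO\cong\cO(-e)$ with $e\ge m$, and $G/E'\cong\cO(e-2m)$. The resulting filtrations of $E'$ and $E''$ split. The colength $\deg E'-\deg E''=4m-2e$ is non-negative.
\end{proof}

Conversely, any subbundle $E'$ with these types, together with an injective map $Q\colon E''\to E'$, defines such a $\theta$.

\begin{lemma}\label{bilinear}
Let $m\le e\le 2m$, let $E'$ have type $(0,e)$ and let $E''$ have type $(2m-e,2m)$. Denote by $B_e(f)$ the number of triples of maps
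$$\cO(-4m)\xrightarrow{\ \sigma\ }E''\xrightarrow{\ Q\ }E'\xrightarrow{\ \xi\ }\cO(2m)\qquad\text{with}\qquad\xi Q\sigma=f.$$
In every such triple $Q$ is injective. The number $B_e(f)$ is uniform for $e>m$, and $B_m(f)-(q-1)^4q^{2m+2}Z(f)$ is uniform.
\end{lemma}

\begin{proof}
Write $\xi=(-s',r')$, $\sigma=(r'',s'')^{\mathsf T}$ and $Q=\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$. The forms $r',r''$ have degree $2m+e$, the forms $s',s'',\beta$ have degree $2m$, the forms $\alpha,\delta$ have degree $2m-e$, and $\gamma$ has degree $2m-2e$. The equation is
$$f=r'(\gamma r''+\delta s'')-s'(\alpha r''+\beta s'').$$

Suppose that $\gamma=0$. Then $f=s''(r'\delta-s'\beta)-s'\alpha r''$. Irreducibility of $f$ forces $\alpha,\delta,s',s''$ to be non-zero, with $\gcd(\delta,s')=\gcd(s'',s'\alpha)=1$. In particular $Q$ is injective. Fix four such forms. Two coprime forms of degrees $i$ and $j$ generate all forms of degree at least $i+j-1$. So $r'\delta-s'\beta$ ranges over all of $S_{4m}$, and the right hand side is a surjective linear function of $(r',\beta,r'')$ with values in $S_{6m}$. Hence the number of solutions with $\gamma=0$ is uniform.

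Suppose that $\gamma\neq0$. Then $e=m$ and $\gamma\in k^*$, and the equation becomes
$$f=(\gamma r'-\alpha s')(r''+\gamma^{-1}\delta s'')+\gamma^{-1}(\alpha\delta-\beta\gamma)\,s's''.$$
For each of the $(q-1)q^{2m+2}$ choices of $(\gamma,\alpha,\delta)$, this is \eqref{trinomial} after a bijective change of variables. In particular $\det Q\ne0$.
\end{proof}

\paragraph{Edges of shape $(2,2)$.}

\begin{prop}\label{middle}
Let $a=(0,m,m,2m)$ and $b=(3m,4m,4m,5m)$. Then $N_p(a,b)=C\,Z(f)+C'$, where $C$ and $C'$ are uniform and $C>0$.
\end{prop}

\begin{proof}
Fix $E_0=\cE_a$. By Burnside's lemma, $|\Aut E_0|\,N_p(a,b)$ is the number of pairs $(g,E_1)$, where $E_0\supset E_1$ is a chain of types $a,b$ and $g$ is an automorphism of this chain. The types show that
\begin{equation}\label{nohom}
\Hom(E_0,E_1)=0=\Hom(E_1,E_0(-p)).
\end{equation}
Hence the endomorphism ring of the chain acts faithfully on each of the two-dimensional $K$-spaces $E_0/E_1$ and $E_1/E_0(-p)$. Let $c\in k^*$ be the scalar by which $g$ acts on the subbundle $\cO\subset E_0$, and put $\theta=g-c$. We distinguish three cases.

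\emph{Case 1: $\theta=0$.}
This contribution is uniform by Lemma~\ref{hecke}.

\emph{Case 2: $\theta$ is not nilpotent.}
By Fitting's lemma the chain is canonically a direct sum $P\oplus P'$ of non-zero chains, with $\theta$ nilpotent on $P$ and invertible on $P'$. The summand $P$ contains $\cO$. As $a$ and $b$ have no entry in common, both summands have colength $d$. Their endomorphism rings are subfields of $K$ by \eqref{nohom}. So $g$ acts as $c$ on $P$ and as an arbitrary automorphism other than $c$ on $P'$. The contribution to $N_p(a,b)$ is
$$\sum_{P,P'}\frac{q-1}{|\Aut P|}\Bigl(1-\frac1{|\Aut P'|}\Bigr).$$
The sum runs over the isomorphism classes of chains of colength $d$ whose types combine to $a$ and $b$, with the entry $0$ belonging to $P$. It is uniform by Section~\ref{edges} and Lemma~\ref{hecke}.

\emph{Case 3: $\theta$ is nilpotent and non-zero.}
There are $q-1$ choices for $c$, so it suffices to count the pairs $(\theta,E_1)$. By faithfulness, $\theta^2=0$ and $\theta$ is non-zero on both $E_0/E_1$ and $E_1/E_0(-p)$. Thus $\theta$ has rank two at $p$, and it has generic rank two. Let $E'$, $E''$, $Q$ and $e$ be as in Lemma~\ref{kernel}.

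That lemma also applies to a twist of $E_1$. Put $E_1'=E_1\cap E'$ and $E_1''=E_1/E_1'\subseteq E''$. The cokernels of $E''\to E'$ and $E_1''\to E_1'$ have degree less than $d$, so $p$ is not in their support. They agree away from $p$, so they are isomorphic. Hence $E_1'$ has type $(3m,3m+e)$ and $E_1''$ has type $(5m-e,5m)$, with the same $e$.

The first summand $\cL'\cong\cO(-3m)$ of $E_1'$ is saturated in $E'$, since otherwise $E'$ would contain the line bundle $\cL'(p)$ of positive degree. Therefore $E_1'=\cL'+E'(-p)$. Conversely, for every subbundle $\cL'\cong\cO(-3m)$ of $E'$ this sum is an extension of $\cO(-3m-e)$ by $\cL'$. So it has the required type, and it determines $\cL'$. In the same way the possible $E_1''$ correspond to the subbundles $\cL''\cong\cO(e-5m)$ of $E''$.

Write $\cL'$ as the kernel of a surjection $\xi\colon E'\to\cO(3m-e)$, and $\cL''$ as the image of $\sigma\colon\cO(e-5m)\to E''$. Then $\theta E_1\subseteq E_1$ if and only if $QE_1''\subseteq E_1'$. This holds if and only if $f$ divides the form $\xi Q\sigma$, which has degree $8m-2e$.

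Next we count the sheaves $E_1$ that induce given $E_1'$ and $E_1''$. They correspond to the planes in the fibre of $E_0$ at $p$ with prescribed intersection with the fibre of $E'$ and prescribed image in the fibre of $E''$. These planes form an affine space under $\Hom(\cL'',E'/E_1')\cong K$. Each $E_1$ is an extension of $E_1''$ by $E_1'$. The types show that the natural map
$$\Ext^1(E_1'',E_1')\to\Ext^1(\cL'',E_1'/\cL')=H^1(\cO(2m-2e))$$
is an isomorphism. Translating $E_1$ by $\varphi\in\Hom(\cL'',E'/E_1')$ changes its class in the latter group by $\pm\partial\varphi$, where $\partial$ is the connecting map of
$$0\to E_1'/\cL'\to E'/\cL'\to E'/E_1'\to0.$$
The map $\partial$ is onto, because $\Ext^1(\cL'',E'/\cL')=H^1(\cO(8m-2e))=0$. So all extension classes occur equally often, and the number of these $E_1$ that have type $b$ depends only on $q$, $m$ and $e$. For $e=m$ the extension splits and has type $b$, so the number is $q^d$.

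It remains to count, for each subbundle $E'$, the triples $(Q,\cL',\cL'')$ with $f\mid\xi Q\sigma$. The number of those with $\xi Q\sigma=0$ is uniform. If $\xi Q\sigma\ne0$, then $e=m$ and $\xi Q\sigma\in k^*f$. This last condition by itself forces $Q$ to be injective, by Lemma~\ref{bilinear}. It also forces $\xi$ and $\sigma$ to vanish nowhere, because $f$ is irreducible. So there are $B_m(f)/(q-1)$ such triples. Subbundles $E'$ with $e=m$ exist, and the proposition follows from Lemma~\ref{bilinear}.
\end{proof}

\paragraph{Conclusion.}
Let $p$ and $p'$ be the places given by Proposition~\ref{mod3}. Subtracting $m$ from all entries of the types in Propositions~\ref{chambers} and~\ref{middle} gives the types listed in part 2 of the Main Theorem. This settles the shapes $(1,1,1)$ and $(2,2)$.

Repeating the first type does not change $N_p$, and it turns $(1,1,1)$ into $(0,\dots,0,1,1,1)$. Every shape other than $(n)$, $(1,n-1)$ and $(n-1,1)$ arises from one of these, or from $(2,2)$, by increasing parts. We increase them by Lemma~\ref{raise}, taking $c$ divisible by $d$ so that the new types again label vertices. This completes the proof of the Main Theorem.

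\section{Parabolic structures on a fixed bundle}\label{parabolic}

We now prove Theorem~\ref{letellier}. Let $\cE=\cO(2m)\oplus E\oplus\cO(-4m)$, where $E$ has type $(0,m,m,2m)$. For a partition $\lambda$ of $6$, let $n_\lambda(p)$ be the number of nilpotent endomorphisms of $\cE$ that have Jordan type $\lambda$ on the fibre at $p$.

\paragraph{Nilpotent endomorphisms.}

\begin{prop}\label{cube}
We have $\sum_{\lambda_1\le3}n_\lambda(p)=C\,Z(f)+C'$, where $C$ and $C'$ are uniform and $C>0$.
\end{prop}

\begin{proof}
A nilpotent endomorphism of $\cE$ and its cube have the form
$$\Theta=\begin{pmatrix}0&\xi&\eta\\0&\theta&\sigma\\0&0&0\end{pmatrix},\qquad
\Theta^3=\begin{pmatrix}0&\xi\theta^2&\xi\theta\sigma\\0&\theta^3&\theta^2\sigma\\0&0&0\end{pmatrix},$$
with $\theta\in\End E$ nilpotent. We have to count the $\Theta$ with $\Theta^3\equiv0$ modulo $f$. The number of those with $\Theta^3=0$ is uniform. The corner entry of $\Theta^3$ has degree $d$, and all other entries have smaller degree. So the remaining $\Theta$ are those with
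$$\theta^3=0,\qquad\xi\theta^2=0,\qquad\theta^2\sigma=0,\qquad\xi\theta\sigma\in k^*f.$$

If $\theta^2\ne0$, then $\theta$ has generic Jordan type $(3,1)$. Generically, $\theta$ then maps the kernel of $\theta^2$ into the image of $\theta^2$, which gives $\xi\theta\sigma=0$. If $\theta$ has generic rank one, its image is a line bundle of degree between $-2m$ and $0$. Then $\xi\theta\sigma$ is a product of two forms of positive degree. Both are impossible, so $\theta$ is as in Lemma~\ref{kernel}.

The first three conditions now hold automatically, and $\xi\theta\sigma$ depends only on $Q$, on the restriction of $\xi$ to $E'$ and on the image of $\sigma$ in $E''$. Restriction of $\xi$ and projection of $\sigma$ are surjective linear maps, since $\Ext^1(E'',\cO(2m))=\Ext^1(\cO(-4m),E')=0$. Hence each subbundle $E'$ of type $(0,e)$ contributes $B_e(f)$ times a positive uniform factor. Lemma~\ref{bilinear} finishes the proof.
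\end{proof}

\paragraph{Indecomposable structures.}
A quasi-parabolic structure at $p$ is the same as a chain. We use chains with $\ell=5$ and allow zero parts in their shapes, so that direct sums can be formed termwise. The Krull--Schmidt theorem holds for these chains. An indecomposable chain is geometrically indecomposable if and only if the residue field of its endomorphism ring is $k$; see \cite[Section~2]{Let}.

Let $\st_{\mathbf r}(\lambda)$ be the number of flags of shape $\mathbf r$ in $K^6$ that are stable under a nilpotent map of Jordan type $\lambda$. As $\mathbf r$ and $\lambda$ run through the partitions of $6$, the matrix $(\st_{\mathbf r}(\lambda))$ is invertible. Indeed, it expresses the basis of complete symmetric functions in a rescaled Hall--Littlewood basis with parameter $q^{-d}$, by \cite[Chapter~III, (3.4) and Section~4, Example~1]{Mac}.

Consider the sum
$$\Omega_p(\mathbf r):=\sum_P\frac{\#\{\text{nilpotent elements of }\End P\}}{|\Aut P|}=\frac1{|\Aut\cE|}\sum_\lambda n_\lambda(p)\st_{\mathbf r}(\lambda),$$
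taken over the isomorphism classes of chains $P$ of shape $\mathbf r$ with $E_0\cong\cE$. Nilpotence and invertibility can both be tested modulo the radical of $\End P$. So the term belonging to $P$ depends only on the multiplicities of its indecomposable summands and on their residue fields. Thus $\Omega_p(\mathbf r)$ is determined by the numbers of indecomposable chains with given shape and given residue field on the direct summands of $\cE$.

The endomorphism ring of an indecomposable chain is local, and it acts on the multiplicity space of each $\cO(j)$ in the underlying bundle $E_0$. The degree of its residue field over $k$ therefore divides all these multiplicities. Among the summands of $\cE$, a residue field larger than $k$ can thus occur only for $\cO(-m)^2$. The chains on that bundle are the flags in $K^2$ modulo $\GL_2(k)$, so the corresponding numbers are uniform.

\paragraph{Conclusion.}
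Suppose that $\mathcal A_p$ and $\mathcal A_{p'}$ agree for all shapes and all direct summands of $\cE$. Then $\Omega_p(\mathbf r)=\Omega_{p'}(\mathbf r)$ for all $\mathbf r$, and hence $n_\lambda(p)=n_\lambda(p')$ for all $\lambda$. This contradicts Propositions~\ref{mod3} and~\ref{cube}, and Theorem~\ref{letellier} follows.

\end{document}
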